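\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bbm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Universality of the Boltzmann--Gibbs distribution of money:\\ reversible exchange rules on arbitrary networks}
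\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study agents who exchange money along the edges of an arbitrary network, possibly borrowing from a bank with limited reserves. The exchange rule is only required to be symmetric under time reversal and non-degenerate, with payments of bounded fourth moment. It may depend on time and on the whole configuration. We prove that on every connected graph, starting from equal or independent endowments, the relative entropy per agent with respect to the Boltzmann--Gibbs distribution is at most $C(t^{-\alpha}+N^{-\alpha})$, with constants that do not depend on the graph. For weighted networks and bounded initial configurations, we characterize the time scale on which this distribution emerges in terms of a single random walk. In particular, this time scale does not depend on the rule. The proof rests on a new entropy--entropy dissipation inequality for the $N$-agent system. As an application, we derive the two-phase mean-field dynamics proposed by Cao and Motsch for the model with a bank, uniformly in time.
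\end{abstract}

\noindent{\bf Key words: Econophysics, Agent-based model, Networks, Relative entropy, HWI inequality, Propagation of chaos}

\section{Introduction}

\subsection{Background and main results}

Consider an economy of $N$ agents in which agent $i$ owns $S_i(t)\in\Z$ dollars at time $t$. A negative value is a debt to a bank, which can lend at most $N\kappa$ dollars in total. Here $\kappa\ge0$ is fixed and $N\kappa\in\N=\{0,1,\dots\}$. The state space and the cash left in the bank are
\[
\Omega=\Big\{S\in\Z^N:\ \sum_iS_i^-\le N\kappa\Big\},\qquad b(S)=N\kappa-\sum_iS_i^- .
\]
When $\kappa=0$ there is no debt. Agent $i$ can pay a dollar when
\[
g_i(S):=\one\{S_i\ge1\ \text{or}\ b(S)\ge1\}=\one\{S-e_i\in\Omega\}
\]
equals one. The agents are linked by a \emph{network}, that is, by arbitrary weights $a_{ij}=a_{ji}\ge0$ with $a_{ii}=0$.

In the \textbf{unbiased exchange model}, $i$ pays one dollar to $j$ at rate $a_{ij}g_i(S)$. On the complete graph this model is due to Dr\u{a}gulescu and Yakovenko \cite{DY} for $\kappa=0$, and to Xi, Ding and Wang \cite{XDW} for $\kappa>0$. The main thesis of \cite{DY} is broader: the Boltzmann--Gibbs distribution should emerge for a large class of rules with time-reversal symmetry, whatever their details. We work with the following class.

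\begin{definition}\label{def:rule}
For $i\ne j$ and $k\ge1$, let $w_t^{ij,k}(S)=w_t(S,S')$ be the rate of the payment $S\to S'=S-ke_i+ke_j$ between two states of $\Omega$. The rates are measurable in $t$, and no other transition occurs. The rule is \emph{admissible}, with constant $\Lambda\ge1$, if
\begin{equation}\label{eq:rule}
w_t(S,S')=w_t(S',S),\qquad
w_t^{ij,1}(S)\ge \frac{a_{ij}}{\Lambda}\,g_i(S),\qquad
\sum_{k\ge1}k^4\,w_t^{ij,k}(S)\le\Lambda\,a_{ij}.
\end{equation}
\end{definition}

The unbiased model is admissible. So is the integer version of the rule used for most simulations in \cite{DY}, where the amount paid is uniform in a bounded range. More generally, one can take
\[
w_t^{ij,k}(S)=a_{ij}\,\phi_t^{ij,k}(S-ke_i)\,\one\{S-ke_i\in\Omega\}
\]
for any functions $\phi_t^{ij,k}=\phi_t^{ji,k}\ge0$ with $\phi_t^{ij,1}\ge1/\Lambda$ and $\sum_kk^4\phi_t^{ij,k}\le\Lambda$. Such dynamics are in general neither attractive nor of gradient type, and they need not be local.

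We write $f_t$ for the law of $S(t)$. We fix $\mu\ge1$ and call a law on $\Omega$ \emph{normalized} if it has finite second moments and $\E\sum_iS_i=N\mu$. We always assume that $f_0$ is normalized. Then so is $f_t$, because $\sum_iS_i$ is conserved and $\sum_i|S_i|\le\sum_iS_i+2N\kappa$.

We next describe the equilibrium. For a law $p$ on $\Z$, let $m^\pm(p)=\sum_nn^\pm p_n$. For $u\in(0,1)$ and $\beta\in[0,1)$, let $p^{u,\beta}$ be the law proportional to $u^n$ for $n\ge0$ and to $\beta^{|n|}$ for $n<0$. In the coordinates $\gamma=u\beta\in[0,1)$ and $y=(u-\gamma)/(1-u)\in(0,\infty)$,
\begin{equation}\label{eq:moments}
1-u=\frac{1-\gamma}{1+y},\qquad m^+(p^{u,\beta})=\frac{y}{1-\gamma},\qquad m^-(p^{u,\beta})=\frac{\gamma}{y\,(1-\gamma)}.
\end{equation}
The \emph{Boltzmann--Gibbs distribution} $p^*=p^{u_*,\beta_*}$ is the member of this family with $m^+=\mu+\kappa$ and $m^-=\kappa$. Its parameters are determined by $\kappa y_*^2+y_*=\mu+\kappa$ and $\gamma_*=\kappa y_*/(1+\kappa y_*)$. Note that $y_*\ge1$. For $\kappa=0$, $p^*$ is the geometric law of mean $\mu$. For $\kappa>0$, it is a discrete asymmetric Laplace law. We measure the distance to equilibrium by the relative entropy per agent
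\[
\HH(f)=\frac1N\,\KL\big(f\,\|\,(p^*)^{\otimes N}\big).
\]
This controls the correlations between agents as well as the empirical distribution $q_n=\#\{i:S_i=n\}/N$.

The static side of the thesis of \cite{DY} is well understood. Lanchier \cite{L} and Lanchier and Reed \cite{LR} computed stationary distributions on connected graphs. Sakagawa \cite{Sa1,Sa2} identified their large-$N$ limits for general families of rules, and in particular proved the Laplace law conjectured in \cite{XDW}. These results let $t\to\infty$ first. They do not say whether the distribution appears within a time that stays bounded as the economy grows.

Dynamical results concern particular rules or particular geometries. For the unbiased model on the complete graph with $\kappa=0$, relaxation was studied by Graham \cite{G} and by Merle and Salez \cite{MS}. For the same model, Cao and Jabin \cite{CJ} obtained entropy--entropy dissipation inequalities for the limit equation and uniform-in-time propagation of chaos. They singled out models with a bank as the next problem. The poor-biased model is treated in \cite{CC}. With a bank, Cao and Motsch \cite{CM} found a mean-field limit by a formal argument. Tosin \cite{T} studies equilibration for kinetic equations on dense graphs. On $\Z^d$, algebraic decay of variances in equilibrium is known for zero-range processes \cite{JLQY} and for non-gradient exclusion \cite{GY}.

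Our results involve the network only through its random walk. Define
\[
\Delta\varphi(i)=\sum_ja_{ij}(\varphi_j-\varphi_i),\qquad R_\tau=(1-\tau\Delta)^{-1},\qquad \theta_\tau=\frac1N\tr R_\tau,
\]
and
\begin{equation}\label{eq:omega}
\omega_\tau(f)=\theta_\tau+\frac1N\,\E_f\big\langle S-\mu,\,R_\tau(S-\mu)\big\rangle .
\end{equation}
Here $\theta_\tau$ is the average probability that the walk is at its starting point at an exponential time of mean $\tau$. The second term measures the inhomogeneity left after linear diffusion has acted for that time. Both terms are nonincreasing in $\tau$.

\begin{theorem}\label{thm:main}
There are $C,\alpha>0$, depending only on $\mu,\kappa,\Lambda$, such that for every network, every admissible rule, every normalized $f_0$ and all $\tau,t>0$,
\begin{equation}\label{eq:main}
\HH(f_t)\le C\Big(\omega_\tau(f_0)+\frac{\tau}{t}\Big)^{\alpha}.
\end{equation}
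\end{theorem}

No bound on the degrees, the volume growth or the spectral gap is assumed. For unweighted graphs the geometry disappears from the estimate altogether.

\begin{corollary}\label{cor:graph}
Take any connected graph on $N\ge2$ vertices, with minimal degree $d$, and put $a_{ij}=1/d$ on its edges. Let the $S_i(0)\in\N$ be independent, with mean $\mu$ and variance at most $\sigma^2$. Then for every admissible rule and all $t>0$,
\[
\HH(f_t)+\E\sum_n(1+|n|)\,|q_n(t)-p^*_n|\le C\big(t^{-\alpha}+N^{-\alpha}\big),
\]
where $C,\alpha>0$ depend only on $\mu,\kappa,\Lambda,\sigma$.
\end{corollary}

Thus the limits $N\to\infty$ and $t\to\infty$ can be taken together in any way. The decay in time cannot be faster than algebraic; see the remark in Section~\ref{sec:converse}. Theorem~\ref{thm:main} also has a converse.

\begin{theorem}\label{thm:converse}
Suppose that $S(0)$ is deterministic and $\max_i|S_i(0)|\le L$. For every network, every admissible rule and all $T\ge t>0$,
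\begin{equation}\label{eq:converse}
\omega_T(f_0)\le C\Big(\HH(f_t)+\frac tT\Big)^{1/4},
\end{equation}
where $C$ depends only on $\mu,\kappa,\Lambda,L$. Consequently, for any sequence of such economies with fixed $\mu,\kappa,\Lambda,L$ and any times $t_N>0$,
\begin{equation}\label{eq:iff}
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\HH(f_{\lambda t_N})=0
\quad\Longleftrightarrow\quad
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\omega_{\lambda t_N}(f_0)=0 .
\end{equation}
\end{theorem}

The condition on the right of \eqref{eq:iff} involves neither the rule nor the bank. So the time scale of equilibration is universal, as is the equilibrium itself.

Our last result concerns the unbiased model with a bank. For a law $p$ on $\Z$ and $\gamma\in[0,1]$, set $v_n=p_n$ for $n\ge1$, $v_n=\gamma p_n$ for $n\le0$, and
\[
\mathcal L_\gamma[p]_n=v_{n+1}-v_n+\Big(\sum_kv_k\Big)(p_{n-1}-p_n).
\]
With $r=\sum_{n\ge1}p_n$ and $d=\sum_{n\le-1}p_n$, the two-phase system of \cite{CM} is
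\begin{equation}\label{eq:twophase}
\frac{\dd}{\dd t}p=\mathcal L_\gamma[p],\qquad
\gamma=\begin{cases}1,&t<t_*,\\[1mm] \dfrac{r\,d}{(1-r)(1-d)},&t>t_*,\end{cases}
\end{equation}
where $t_*$ is the first time at which $m^-(p(t))=\kappa$.

\begin{theorem}\label{thm:chaos}
Consider the unbiased model with $\kappa>0$ on a sequence of networks with $\sum_ja_{ij}=1$ for all $i$ and $\max_{i,j}a_{ij}\to0$. Let the $S_i(0)$ be i.i.d.\ with a fixed law $p(0)$ on $\N$, of mean $\mu$ and finite variance. Then \eqref{eq:twophase} has a unique solution $p(t)$, and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \E\,\|q(t)-p(t)\|_{\ell^1}=0 .
\]
Moreover, $\|p(t)-p^*\|_{\ell^1}\le Ct^{-\alpha}$ for some $C,\alpha>0$.
\end{theorem}

\subsection{Ideas behind the proof of main results}

On a sparse network, small entropy dissipation does not imply small entropy, since different regions can be in equilibrium at different temperatures. We show that this is the only obstruction. Up to small errors, Theorem~\ref{thm:HWI} bounds the entropy by the $H^{-1}$ norm of the wealth profile times the square root of the dissipation. This inequality concerns a single law and does not involve the rule.

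Its proof passes through one scalar quantity, a \emph{virial}, which depends only on the probabilities that an agent can pay and that the bank is empty. A summation by parts bounds the virial from above (Section~\ref{sec:virial}). To bound the entropy by the virial, we reveal the wealth of a random set of agents. Two further agents then become nearly independent, so their conditional laws nearly satisfy the balance equations of the mean-field model. This reduces the problem to an inequality for one agent (Sections~\ref{sec:scalar}--\ref{sec:pinning}).

The rule enters only in Section~\ref{sec:dyn}. By time-reversal symmetry, building a large-scale inhomogeneity costs entropy. Combining this with Theorem~\ref{thm:HWI} gives a closed differential inequality, which forces algebraic decay.

Several ideas come from earlier work. Theorem~\ref{thm:HWI} is modelled on the HWI inequality of Otto and Villani \cite{OV}, which Fathi \cite{F} used for Ginzburg--Landau dynamics. Decay rates were derived from relations between distance, energy and dissipation by Otto and Westdickenberg \cite{OW}. The use of the paying probability as a control variable comes from \cite{CJ}. Decorrelation by random conditioning is the pinning lemma of \cite{Mo,RT}. Here it replaces the block estimates of \cite{GPV}, which were extended to exclusion on certain weighted graphs in \cite{Ch}. The averaging of the bank's cash in Section~\ref{sec:chaos} is in the spirit of \cite{HK}.

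\section{Entropy--entropy dissipation estimates on a network}\label{sec:static}

In this section $f$ is any normalized law on $\Omega$, and the constants $C,c>0$ depend only on $\mu,\kappa$. We write $\nabla_{ij}\varphi=\varphi_j-\varphi_i$ and
\[
\cE(\varphi,\psi)=\langle\varphi,-\Delta\psi\rangle=\frac12\sum_{i,j}a_{ij}\,\nabla_{ij}\varphi\,\nabla_{ij}\psi,\qquad \cE(\varphi)=\cE(\varphi,\varphi).
\]
The matrix $R_\tau$ is symmetric and stochastic, with spectrum in $(0,1]$. It satisfies $1-R_\tau\le-\tau\Delta$ as quadratic forms. The maximum principle gives $R_\tau(i,j)\le R_\tau(i,i)$. The matrix $K=TR_T$ satisfies $-\Delta K=1-R_T$, and therefore
\begin{equation}\label{eq:K}
\cE(K\varphi)\le\langle\varphi,K\varphi\rangle,\qquad
\sum_{i,j}a_{ij}(\nabla_{ij}Ke_i)^2\le\sum_i\cE(Ke_i)\le\tr K .
\end{equation}

Let $\Ent$ denote the Shannon entropy, and put $h(f)=\Ent(p^*)-\Ent(f)/N$ and $\bar b=\E\,b(S)/N$. The averaged one-agent marginal of $f$ has $m^+=\mu+\kappa-\bar b$ and $m^-=\kappa-\bar b$. Since $\log p^*_n$ is affine in $(n^+,n^-)$,
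\begin{equation}\label{eq:cross}
-\frac1N\sum_i\E\log p^*_{S_i}=\Ent(p^*)-\ell\,\bar b,
\end{equation}
where $\ell=\log(1/\gamma_*)$ if $\kappa>0$ and $\ell=0$ if $\kappa=0$. Hence $h=\HH+\ell\,\bar b$, and
\begin{equation}\label{eq:Hh}
0\le\HH(f)\le h(f)\le\Ent(p^*).
\end{equation}

If $\xi\in\Omega$, then $\xi+e_i\in\Omega$. As $\xi$ ranges over $\Omega$, $\xi+e_i$ ranges over $\{S\in\Omega:g_i(S)=1\}$. The Fisher information of the unbiased model is
\[
I(f)=\frac1{2N}\sum_{\xi\in\Omega}\sum_{i,j}a_{ij}\Big(\sqrt{f(\xi+e_i)}-\sqrt{f(\xi+e_j)}\Big)^2 .
\]
The goal of this section is the following inequality.

\begin{theorem}\label{thm:HWI}
For every network, every normalized $f$ and all $\tau,T>0$,
\[
h(f)\le C\Big(\sqrt{T\omega_T(f)\,I(f)}+\sqrt{\omega_T(f)}+\big(\tau I(f)\big)^{1/4}+\theta_\tau^{1/8}\Big).
\]
\end{theorem}

\subsection{A virial estimate}\label{sec:virial}

Define the virial
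\begin{equation}\label{eq:delta}
\delta(f)=\mu+\kappa\,\PP(b=0)-\frac{1+\mu}{N}\sum_i\E\,g_i .
\end{equation}

\begin{lemma}\label{lem:virial}
For every $T>0$, we have $\delta(f)\le\sqrt{8\,T\omega_T(f)\,I(f)}+\sqrt{\omega_T(f)}$.
\end{lemma}

\begin{proof}
Put $\zeta=S-\mu$ and $K=TR_T$. Summation by parts gives
\begin{equation}\label{eq:ibp}
\E\sum_ig_i\,\big[(1-R_T)(\zeta-e_i)\big]_i=\sum_{\xi\in\Omega}\cE\big(f(\xi+e_\cdot),\,K(\xi-\mu)\big).
\end{equation}
Considering the cases $b\ge1$ and $b=0$ separately, we find $\langle g,S\rangle=\sum_iS_i+N\kappa\one\{b=0\}$. Hence $\E\langle g,\zeta\rangle-\E\sum_ig_i=N\delta$. Since $R_T^2\le R_T$, we also have $\E\|R_T\zeta\|_{\ell^1}\le N\sqrt{\omega_T}$. The left side of \eqref{eq:ibp} is therefore at least $N\delta-N\sqrt{\omega_T}$.

On the right side we factor the differences of $f$ as $(\sqrt x-\sqrt{x'})(\sqrt x+\sqrt{x'})$ and apply the Cauchy--Schwarz inequality. The square of the right side is at most $NI$ times
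\[
2\,\E\sum_{i,j}a_{ij}\big(\nabla_{ij}K(\zeta-e_i)\big)^2\le8\,\E\langle\zeta,K\zeta\rangle+4\tr K\le8NT\omega_T ,
\]
where we used \eqref{eq:K}.
\end{proof}

\subsection{The virial at local equilibrium}\label{sec:scalar}

Consider a law $p$ on $\Z$ with finite first moment, and a sequence $\hat p$ with $0\le\hat p\le p$. Later, $p_n$ and $\hat p_n$ will be conditional probabilities of the events $\{S_i=n\}$ and $\{S_i=n,\ b\ge1\}$. Put $v_n=p_n$ for $n\ge1$ and $v_n=\hat p_n$ for $n\le0$. We add two Lagrange terms to the one-agent version of the virial:
\begin{equation}\label{eq:F}
\begin{split}
F(p,\hat p)={}&\mu+\kappa\Big(1-\sum_n\hat p_n\Big)-(1+\mu)\sum_nv_n\\
&+(1-u_*)\big(m^+(p)-\mu-\kappa\big)+(u_*-\gamma_*)\big(m^-(p)-\kappa\big).
\end{split}
\end{equation}
For $p=p^{u,\beta}$ and $\hat p=\gamma p$ we have $v_{n+1}=up_n$, so $\sum_nv_n=u$. We write $\Phi(u,\beta)$ for the resulting value of $F$. When $\kappa=0$ we only consider $\beta=0$.

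\begin{lemma}\label{lem:scalar}
We have $\Phi(u,\beta)>0$ for $(u,\beta)\ne(u_*,\beta_*)$. In a neighborhood of $(u_*,\beta_*)$,
\[
\Phi(u,\beta)\ge c\,\big(|u-u_*|^2+|\beta-\beta_*|^2\big).
\]
\end{lemma}

\begin{proof}
For $\beta=0$ we have $y=u/(1-u)$, and \eqref{eq:moments} gives
\begin{equation}\label{eq:beta0}
\Phi(u,0)=(u-u_*)(y-\mu)+\gamma_*\kappa .
\end{equation}
If $\kappa=0$, this equals $(1+\mu)(u-u_*)^2/(1-u)$, and we are done.

Let $\kappa>0$, and introduce
\[
r=\frac{y_*}{1+y_*}\ge\frac12,\qquad A=1-u_*=(1-r)(1-\gamma_*),\qquad B=(1-r)\gamma_* .
\]
Then $A+B+r=1$. By \eqref{eq:moments},
\[
u_*-\gamma_*=r(1-\gamma_*),\quad A(\mu+\kappa)=r,\quad \kappa(1-\gamma_*)=B/r,\quad A(1+\mu)=1-B/r .
\]
In the variables $x=y/y_*$ and $z=(1-\gamma)/(1-\gamma_*)$, substitution in \eqref{eq:F} yields
\[
\Phi=zP+\frac Qz-2M,
\]
where
\[
P=\frac{1-B+Bx}{1-r+rx},\qquad Q=rx+\frac{1-r}{x},\qquad M=1+\frac A2\Big(\frac1x-1\Big).
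\]
Expanding, one finds
\begin{equation}\label{eq:PQ}
PQ-M^2=\frac{(x-1)^2}{x^2(1-r+rx)}\Big[r(1-r)x+rBx^2-\frac{A^2}{4}(1-r+rx)\Big].
\end{equation}

Suppose that $x\ge A^2$. Since $A\le1-r$ and $r\ge\frac12$, the bracket in \eqref{eq:PQ} is at least
\[
(1-r)\,x\,\Big(r-\frac14-\frac{r(1-r)}4\Big)>0.
\]
Both terms in
\[
\Phi=\big(\sqrt{zP}-\sqrt{Q/z}\big)^2+2\big(\sqrt{PQ}-M\big)
\]
are then nonnegative, and they vanish together only at $x=z=1$. Near that point their sum is at least $c(|x-1|^2+|z-1|^2)$, and $(x,z)$ are smooth local coordinates for $(u,\beta)$.

Suppose that $x<A^2$. As $z\le1/(1-\gamma_*)$,
\[
\partial_z\Phi=P-\frac{Q}{z^2}\le\frac1{1-r}-\frac{(1-r)(1-\gamma_*)^2}{x}<0 .
\]
For fixed $y$, the minimum of $\Phi$ is therefore attained at $\gamma=0$. At that point $u=y/(1+y)<r\le u_*$ and $y<y_*A^2\le r(1-r)<\mu$. So \eqref{eq:beta0} is positive.
\end{proof}

\subsection{An inequality for one agent}\label{sec:one}

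Let $\rho_+,\rho_-\ge0$ with $\rho_++\rho_-\le1$. These will be the conditional probabilities that a second agent has positive or negative wealth. The failure of detailed balance between the two agents is measured by
\begin{equation}\label{eq:err}
\err=\sum_n\big|(1-\rho_-)v_{n+1}-\rho_+p_n\big|+\sum_n\big|\rho_-v_{n+1}-(1-\rho_+)\hat p_n\big|\le2 .
\end{equation}
When $\kappa=0$, we assume that $p$ is supported on $\N$, that $\hat p=0$ and that $\rho_-=0$.

\begin{lemma}\label{lem:one}
For all such $(p,\hat p,\rho_+,\rho_-)$,
\begin{equation}\label{eq:one}
\KL(p\,\|\,p^*)\le C\big(F(p,\hat p)+C\sqrt{\err}\,\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=m^+(p)+m^-(p)$. Then $\KL(p\|p^*)\le C(1+m)$ and $F\ge cm-C$. So \eqref{eq:one} holds when $m$ exceeds a suitable constant $m_0$. We assume from now on that $m\le m_0$. The data $(p,\hat p,\rho_+,\rho_-)$ then range over a compact subset of $\ell^1\times\ell^1\times\mathbb R^2$. On this set $\err$ is continuous, $F$ is lower semicontinuous and bounded below, and $\KL(p\|p^*)\le C$.

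\smallskip
\emph{Step 1: exact solutions.} Suppose that $\err=0$.

If $\rho_+=0$, adding the two balance equations gives $v_{n+1}=\hat p_n$ for all $n$. As $v\ge\hat p$, the summable sequence $\hat p$ is nonincreasing on $\Z$. Hence $\hat p=v=0$, and $F\ge u_*\mu+\gamma_*\kappa>0$.

If $\rho_+>0$, put $u=\rho_+/(1-\rho_-)\in(0,1]$, so that $v_{n+1}=up_n$. Then $p_0>0$, since otherwise this relation forces $p=0$. By summability $u<1$, and so $\rho_+<1$. With $\beta=\rho_-/(1-\rho_+)$ and $\gamma=u\beta$, the second equation gives $\hat p=\gamma p$. It follows that $p_n=\beta p_{n+1}$ for $n<0$, and $\beta<1$ by summability. Thus $p=p^{u,\beta}$ and $F=\Phi(u,\beta)$.

By Lemma~\ref{lem:scalar}, $F>0$ on all exact solutions except those with $(\rho_+,\rho_-)=\rho^*$. Here $\rho^*$ is the unique pair that corresponds to $(u_*,\beta_*)$.

\smallskip
\emph{Step 2: away from equilibrium.} Fix a small open neighborhood $\mathcal N$ of $\rho^*$. By compactness and Step 1, there is $c_0>0$ such that $F\ge c_0$ whenever $(\rho_+,\rho_-)\notin\mathcal N$ and $\err\le c_0$. This proves \eqref{eq:one} in that case. If $\err>c_0$, then \eqref{eq:one} holds for $C$ large.

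\smallskip
\emph{Step 3: near equilibrium.} Let $(\rho_+,\rho_-)\in\mathcal N$, define $u,\beta,\gamma$ as in Step 1, and put $p'=p^{u,\beta}$. The relations $v_{n+1}=up_n$ and $\hat p_n=\gamma p_n$ now hold up to errors of $\ell^1$ norm at most $C\,\err$. So do the recursions $p_{n+1}=up_n$ for $n\ge0$ and $p_n=\beta p_{n+1}$ for $n<0$. Since $u$ and $\beta$ stay away from $1$, solving these recursions and normalizing gives
\[
\|p-p'\|_{\ell^1}\le C\,\err .
\]

Let $X=\sum_n|n|(p_n-p_n')^+$. The Cauchy--Schwarz inequality gives $\sum_n|n|(p'_n-p_n)^+\le C\sqrt{\err}$. Both Lagrange multipliers in \eqref{eq:F} are positive, so
\begin{equation}\label{eq:Flow}
F\ge\Phi(u,\beta)+cX-C\sqrt{\err}.
\end{equation}
When $p_n>p'_n$, we have
\[
p_n\log\frac{p_n}{p_n'}\le(p_n-p_n')\Big(1+\log\frac1{p_n'}\Big)\le C(1+|n|)(p_n-p_n').
\]
Hence $\KL(p\|p')\le C(X+\err)$. Moreover, $|\log(p'_n/p^*_n)|\le C(1+|n|)$ on the support of $p^*$. Therefore
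\[
\KL(p\|p^*)=\KL(p\|p')+\sum_np_n\log\frac{p_n'}{p_n^*}\le\KL(p'\|p^*)+C\big(X+\sqrt{\err}\,\big).
\]
Finally, $\KL(p'\|p^*)\le C(|u-u_*|^2+|\beta-\beta_*|^2)\le C\Phi(u,\beta)$ by Lemma~\ref{lem:scalar}. Together with \eqref{eq:Flow}, this proves \eqref{eq:one}.
\end{proof}

\subsection{From one agent to $N$ agents}\label{sec:pinning}

\begin{proof}[Proof of Theorem~\ref{thm:HWI}]
Let $U_1,\dots,U_N$ be independent uniform variables on $[0,1]$, independent of $S$, and let $\mathcal A_s=\{i:U_i\le s\}$. Conditional entropies and mutual informations below are averaged over $\mathcal A_s$. Put $Z_i=(S_i,\one\{b\ge1\})$. Let $\cI_{ij}(s)$ be the mutual information of $Z_i$ and $S_j$ given $S_{\mathcal A_s\setminus\{i,j\}}$, for $i\ne j$, and set $\cI_{ii}=0$.

We choose $(i,j)$ with probability $R_\tau(i,j)/N$, and independently choose $s$ uniformly in $[0,1]$. We then reveal $\mathcal A_s$ and $S_{\mathcal A_s\setminus\{i,j\}}$. Let $p_n$, $\hat p_n$, $\rho_+$ and $\rho_-$ be the conditional probabilities of
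\[
\{S_i=n\},\qquad\{S_i=n,\ b\ge1\},\qquad\{S_j\ge1\},\qquad\{S_j\le-1\}.
\]
We denote the average over all these choices by $[\,\cdot\,]$. Note that $i$ is uniform and that $i=j$ has probability $\theta_\tau$.

\smallskip
\emph{Step 1: decorrelation.} The function $s\mapsto\Ent(Z_i\mid S_{\mathcal A_s\setminus\{i\}})$ is a nonnegative polynomial with derivative $-\sum_j\cI_{ij}(s)$. Hence $\sum_j\int_0^1\cI_{ij}(s)\,\dd s\le\Ent(Z_i)$. Comparison with a two-sided geometric law gives $\Ent(Z_i)\le C+\log(1+\E|S_i|)$. Also $\sum_i\E|S_i|\le N(\mu+2\kappa)$. Using $R_\tau(i,j)\le R_\tau(i,i)\le1$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:pin}
[\cI]\le\frac1N\sum_iR_\tau(i,i)\,\Ent(Z_i)\le C\sqrt{\theta_\tau}.
\end{equation}

\smallskip
\emph{Step 2: approximate balance.} Fix $i\ne j$ and a set $\mathcal A$ containing neither. Partition $\Omega$ according to the values of $\xi_{\mathcal A}$ and $\xi_i$, and according to whether $\xi_j\ge0$. Summing $f(\xi+e_i)-f(\xi+e_j)$ over the two classes with $\xi_{\mathcal A}=z$ and $\xi_i=n$ gives, respectively,
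\begin{gather*}
\PP(S_{\mathcal A}=z,\ S_i=n+1,\ g_i=1,\ S_j\ge0)-\PP(S_{\mathcal A}=z,\ S_i=n,\ S_j\ge1),\\
\PP(S_{\mathcal A}=z,\ S_i=n+1,\ g_i=1,\ S_j\le-1)-\PP(S_{\mathcal A}=z,\ S_i=n,\ b\ge1,\ S_j\le0).
\end{gather*}
If we replace the conditional law of $(Z_i,S_j)$ by the product of its marginals, these become $\PP(S_{\mathcal A}=z)$ times the two expressions in \eqref{eq:err}. By Pinsker's inequality, the mean of $\err$ for given $i\ne j$ and $s$ is therefore at most
\[
\sum_\xi|f(\xi+e_i)-f(\xi+e_j)|+2\sqrt{2\,\cI_{ij}(s)} .
\]
The first term is at most $2\big(\sum_\xi(\sqrt{f(\xi+e_i)}-\sqrt{f(\xi+e_j)})^2\big)^{1/2}$. For every $\varphi$,
\[
\sum_{i,j}R_\tau(i,j)(\nabla_{ij}\varphi)^2=2\langle\varphi,(1-R_\tau)\varphi\rangle\le2\tau\,\cE(\varphi).
\]
Using \eqref{eq:pin}, and the bound $\err\le2$ when $i=j$, we obtain
\begin{equation}\label{eq:errbound}
[\err]\le C\big(\sqrt{\tau I}+\theta_\tau^{1/4}\big).
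\end{equation}

\smallskip
\emph{Step 3: the chain rule.} Ordering the agents according to the $U_i$ gives
\[
\Ent(f)=\sum_i\int_0^1\Ent(S_i\mid S_{\mathcal A_s\setminus\{i\}})\,\dd s .
\]
Removing $S_j$ from the conditioning increases the integrand by at most $\cI_{ij}(s)$. Hence $\Ent(f)/N\ge[\Ent(p)]-[\cI]$. By \eqref{eq:cross},
\[
h(f)\le\big[\KL(p\|p^*)\big]+\ell\,\bar b+[\cI].
\]
The functional $F$ is affine in $(p,\hat p)$, so $[F]=\delta-(1-\gamma_*)\bar b$. Lemma~\ref{lem:one} shows in particular that $F+C\sqrt{\err}\ge0$. We may therefore enlarge the constant in front of this quantity, which gives
\[
\big[\KL(p\|p^*)\big]+\ell\,\bar b\le C'\Big([F]+C\big[\sqrt{\err}\,\big]+(1-\gamma_*)\bar b\Big)\le C'\Big(\delta+C\sqrt{[\err]}\Big).
\]
We conclude by \eqref{eq:pin}, \eqref{eq:errbound} and Lemma~\ref{lem:virial}.
\end{proof}

\section{Convergence to the Boltzmann--Gibbs distribution}\label{sec:dyn}

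We now fix an admissible rule, and allow the constants to depend on $\Lambda$ as well.

\subsection{Entropy dissipation controls transport}

Define the dissipation
\[
\DD(t)=\frac1N\sum_{S,S'}w_t(S,S')\Big(\sqrt{f_t(S)}-\sqrt{f_t(S')}\Big)^2 .
\]

\begin{lemma}\label{lem:dyn}
We have $I(f_t)\le\Lambda\DD(t)/2$, and for $s\le t$,
\begin{equation}\label{eq:Hthm}
h(f_t)+\int_s^t\DD\le h(f_s).
\end{equation}
Moreover, let $T>0$ and $m\in\mathbb R^N$, and put
\[
V(t)=T\theta_T+\frac TN\,\E\big\langle S(t)-m,\,R_T(S(t)-m)\big\rangle .
\]
Then
\begin{equation}\label{eq:V}
\sqrt{V(t)}\le\sqrt{V(0)}+2\sqrt\Lambda\int_0^t\sqrt{\DD}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the lower bound in \eqref{eq:rule}.

Each level set of $\sum_iS_i$ in $\Omega$ is finite and invariant. On such a set, symmetry of the rates gives $\partial_tf(S)=\sum_{S'}w(S,S')(f(S')-f(S))$. We differentiate $\sum(f+\eta)\log(f+\eta)$ for $\eta>0$, and use $(x-x')\log(x/x')\ge4(\sqrt x-\sqrt{x'})^2$. Letting $\eta\to0$ and summing over the level sets proves \eqref{eq:Hthm}.

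For \eqref{eq:V}, let $K=TR_T$, $\zeta=S-m$ and $\mathcal Q(S)=\langle\zeta,K\zeta\rangle$. Symmetry of the rates and the Cauchy--Schwarz inequality give
\begin{align*}
\frac{\dd}{\dd t}\E\,\mathcal Q&=\frac12\sum_{S,S'}w(S,S')\big(f(S)-f(S')\big)\big(\mathcal Q(S')-\mathcal Q(S)\big)\\
&\le\sqrt{N\DD}\,\Big(\E\sum_{S'}w(S,S')\big(\mathcal Q(S')-\mathcal Q(S)\big)^2\Big)^{1/2}.
\end{align*}
For $S'=S-ke_i+ke_j$, the increment of $\mathcal Q$ is $2k\nabla_{ij}K\zeta+k^2\nabla_{ij}K(e_j-e_i)$. Its square is at most
\[
k^4\big(8(\nabla_{ij}K\zeta)^2+4(\nabla_{ij}Ke_i)^2+4(\nabla_{ij}Ke_j)^2\big).
\]
By \eqref{eq:rule} and \eqref{eq:K}, the last expectation is at most $\Lambda(16\,\E\mathcal Q+8\tr K)\le16\Lambda NV$. Hence $V'\le4\sqrt{\Lambda\DD V}$ almost everywhere.
\end{proof}

\subsection{Algebraic decay of the entropy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $a$ and $w$ by $\tau$ and rescaling time, we may assume that $\tau=1$. Put $\eps=\omega_1(f_0)+1/t$. By \eqref{eq:Hh} we may assume that $\eps\le1$. Set $T=1/\eps$ and $t_1=\eps^{-1/2}\le t$. By \eqref{eq:Hh} and \eqref{eq:Hthm}, it suffices to show that $h(f_{t_1})\le C\eps^\alpha$.

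We apply \eqref{eq:V} with $m=\mu$, so that $V(s)=T\omega_T(f_s)$ and $V(0)\le T\omega_1(f_0)\le1$. Since $\int_0^\infty\DD\le\Ent(p^*)$, we get for $s\le t_1$
\[
\sqrt{V(s)}\le W(s):=1+2\sqrt\Lambda\int_0^s\sqrt{\DD}\le C\eps^{-1/4}.
\]
In particular, $\omega_T(f_s)\le C\eps^{1/2}$. Also $\theta_1\le\eps$. Theorem~\ref{thm:HWI} now gives
\[
h(f_s)\le C_1\big(W\sqrt{\DD}+\DD^{1/4}+\eps^{1/8}\big),\qquad 0\le s\le t_1 .
\]

If $h(f_{t_1})\le2C_1\eps^{1/8}$, we are done. Otherwise let
\[
\psi(s)=h(f_{t_1})+\int_s^{t_1}\DD .
\]
Then $\psi'=-\DD$ almost everywhere, and $2C_1\eps^{1/8}<\psi(s)\le h(f_s)\le\Ent(p^*)$. It follows that $\psi\le2C_1(W\sqrt{\DD}+\DD^{1/4})$. With $Y=W+1/\psi$, this implies
\begin{equation}\label{eq:Loj}
\sqrt{\DD}\ge c\,\min\big(\psi/W,\ \psi^2\big)\ge c\,\psi/Y .
\end{equation}
Consequently, for some constant $C_2\ge1$,
\[
Y'=2\sqrt\Lambda\,\frac{\DD}{\sqrt{\DD}}+\frac{\DD}{\psi^2}\le C_2\,\frac{Y\DD}{\psi}=-C_2\,Y\,\frac{\psi'}{\psi}.
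\]
So $Y\psi^{C_2}$ is nonincreasing. Its initial value is $\psi(0)^{C_2}+\psi(0)^{C_2-1}\le C$. Inserting $Y\le C\psi^{-C_2}$ in \eqref{eq:Loj} gives $\psi'\le-c\,\psi^{2+2C_2}$. Therefore
\[
h(f_{t_1})=\psi(t_1)\le C\,t_1^{-1/(1+2C_2)}=C\,\eps^{1/(2+4C_2)} .\qedhere
\]
\end{proof}

\subsection{Connected graphs}

We first convert the entropy bound into a bound on the wealth distribution.

\begin{lemma}\label{lem:couple}
Let $f$ be normalized. There is a coupling of $S\sim f$ with $S^*\sim(p^*)^{\otimes N}$ such that $\E\|S-S^*\|_{\ell^1}\le CN\,\HH(f)^{1/4}$. Moreover,
\[
\E\sum_n(1+|n|)\,|q_n-p^*_n|\le C\big(\HH(f)^{1/4}+N^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Marton's inequality \cite{Ma} states that any law $f$ can be coupled with a product law $\pi$ so that
\[
\frac1N\sum_i\PP(S_i\ne S_i^*)\le\Big(\frac{\KL(f\|\pi)}{2N}\Big)^{1/2}.
\]
We take $\pi=(p^*)^{\otimes N}$. Since $\sum_i\E|S_i|\le N(\mu+2\kappa)=\sum_i\E|S_i^*|$, the Cauchy--Schwarz inequality gives
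\[
\sum_i\E\,|S_i|\one\{S_i\ne S_i^*\}\le\sum_i\E\,|S_i^*|\one\{S_i\ne S_i^*\}\le CN\,\HH^{1/4}.
\]
Both claims follow, because $\HH\le C$ and the empirical distribution $q^*$ of $S^*$ satisfies $\E|q^*_n-p^*_n|\le\sqrt{p^*_n/N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
We claim that
\begin{equation}\label{eq:return}
R_\tau(i,i)\le7\tau^{-1/2}+2/N .
\end{equation}
Bounds of this type are classical \cite{AF}, and we include the short proof. Let $\varphi=R_\tau(i,\cdot)$ and $m=\varphi_i\le1$. Testing $\varphi-\tau\Delta\varphi=e_i$ against $\varphi$ gives $\cE(\varphi)\le m/\tau$. The set $J=\{\varphi\ge m/2\}$ has at most $2/m$ elements. If $J$ contains every vertex, then $m\le2/N$. So we assume that it does not.

If $|J|\le d/2$, then $i$ has at least $d/2$ neighbors outside $J$, and $\cE(\varphi)\ge m^2/8$. If $|J|>d/2$, take a shortest path $i=i_0,\dots,i_k$ to the complement of $J$. The vertices $i_0,i_3,i_6,\dots$ with index at most $k-2$ have disjoint neighborhoods contained in $J$. Thus $k\le1+3|J|/d\le5|J|/d$, and $\cE(\varphi)\ge m^2/(4dk)\ge m^3/40$. In both cases $m^2\le40/\tau$, which proves \eqref{eq:return}.

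Independence of the endowments gives $\omega_\tau(f_0)\le(1+\sigma^2)\theta_\tau$. We conclude by Theorem~\ref{thm:main} with $\tau=\sqrt t$ and by Lemma~\ref{lem:couple}.
\end{proof}

\subsection{The converse estimate}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Apply \eqref{eq:V} with $m=S(0)$. Then $V(0)=T\theta_T\le T$ and $\int_0^t\sqrt{\DD}\le C\sqrt t$. Hence $V(t)-V(0)\le C\sqrt{tT}$. As $R_T^2\le R_T$, this gives
\[
\E\|R_T(S(t)-S(0))\|_{\ell^1}\le CN(t/T)^{1/4}.
\]
Couple $S(t)$ with $S^*$ as in Lemma~\ref{lem:couple}. Since $R_T$ contracts $\ell^1$,
\[
\frac1N\,\E\|R_T(S^*-S(0))\|_{\ell^1}\le\eta:=C\big(\HH(f_t)+t/T\big)^{1/4}.
\]
Jensen's inequality yields $\|R_T(S(0)-\mu)\|_{\ell^1}\le N\eta$. The second term of $\omega_T(f_0)$ is therefore at most $(L+\mu)\eta$. The triangle inequality also yields $\E\|R_T(S^*-\mu)\|_{\ell^1}\le2N\eta$. Conditioning on $S_i^*$, we have
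\[
\E\big|\big(R_T(S^*-\mu)\big)_i\big|\ge R_T(i,i)\,\E|S_i^*-\mu| .
\]
Summing over $i$ gives $\theta_T\le C\eta$, which proves \eqref{eq:converse}.

For \eqref{eq:iff}, use \eqref{eq:main} with $(\tau,t)=(\sqrt\lambda\,t_N,\lambda t_N)$, and \eqref{eq:converse} with $(t,T)=(\sqrt\lambda\,t_N,\lambda t_N)$.
\end{proof}

\begin{remark}
On the cycle, no admissible rule equilibrates faster than algebraically. Take $a_{i,i\pm1}=1/2$, an integer $\mu$ and $S(0)\equiv\mu$. The expected amount that crosses the two ends of an arc by time $t$ is at most $2\Lambda t$. So for an arc of $k$ agents, the total wealth lies within $8\Lambda(1+t)$ of $k\mu$ with probability at least $3/4$. Under $(p^*)^{\otimes N}$, this event has probability at most $1/4$ if $k=\lceil C(1+t)^2\rceil$ with $C$ large. By Pinsker's inequality and the superadditivity of relative entropy over disjoint arcs, $\HH(f_t)\ge c(1+t)^{-2}$ whenever $N\ge k$.
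\end{remark}

\section{Uniform-in-time propagation of chaos with a bank}\label{sec:chaos}

We now prove Theorem~\ref{thm:chaos}. Let $\eta_N=\max_{i,j}a_{ij}\ge1/N$. Constants may depend on $p(0)$, and $C_T$ may also depend on a fixed time horizon $T$.

\subsection{A mean-field equation driven by the bank}

Let $\gamma^N(t)=\one\{b(S(t))\ge1\}$. Let $p^N$ be the random solution of
\[
\frac{\dd}{\dd t}p^N=\mathcal L_{\gamma^N(t)}[p^N],\qquad p^N(0)=p(0).
\]
The map $\mathcal L_\gamma$ is affine in $\gamma$, and Lipschitz in $\ell^1$ on probability vectors, uniformly in $\gamma$. For a given path of $\gamma^N$, the vector $p^N(t)$ is the law of a walk whose upward and downward jump rates are at most one. Hence it has mean $\mu$, and $\sum_nn^2p^N_n(t)\le C_T$ for $t\le T$. Likewise $\E S_j(t)^2\le C_T$, since each agent trades at rate at most two.

\begin{lemma}\label{lem:finite}
For every $T>0$, we have $\sup_{t\le T}\E\|q(t)-p^N(t)\|_{\ell^1}\le C_T\,\eta_N^{1/3}$.
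\end{lemma}

\begin{proof}
Consider the local empirical distributions $q^i_n=\sum_ja_{ij}\one\{S_j=n\}$, whose average over $i$ is $q$. Agent $j$ pays at rate $g_j$, and receives at rate
\[
\lambda_j=\sum_la_{jl}g_l=\sum_{n\ge1}q^j_n+\gamma^N\sum_{n\le0}q^j_n .
\]
The drift of $q^i$ thus differs from $\mathcal L_{\gamma^N}[q^i]$, in $\ell^1$, by at most
\[
2\sum_ja_{ij}|\lambda_j-\lambda_i|\le2\sum_ja_{ij}\|q^j-q^i\|_{\ell^1}.
\]

Let $M^i(t)$ be the sum of $q^i(0)-p(0)$ and the martingale part of $q^i(t)$. A payment from $j$ to $l$ changes $q^i$ by a vector of squared $\ell^2$ norm at most $4(a_{ij}^2+a_{il}^2)$. Hence $\E\|M^i(t)\|_{\ell^2}^2\le(1+8t)\eta_N$. The moment bounds give $\E\sum_n|n|\,|M^i_n(t)|\le C_T$. Splitting the sum at $|n|=\eta_N^{-1/3}$, we obtain $\E\|M^i(t)\|_{\ell^1}\le C_T\eta_N^{1/3}$. Gronwall's inequality, applied to $\max_i\E\|q^i(t)-p^N(t)\|_{\ell^1}$, completes the proof.
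\end{proof}

\subsection{Averaging and uniformity in time}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
\emph{Step 1: limit points.} We have $m^-(q)\le\kappa$, with equality when $\gamma^N=0$. Lemma~\ref{lem:finite} and the second moment bounds give $\sup_{t\le T}\E|m^-(q)-m^-(p^N)|\to0$. Therefore
\[
\int_0^T\Big(\big(m^-(p^N)-\kappa\big)^++(1-\gamma^N)\big|\kappa-m^-(p^N)\big|\Big)\,\dd t\longrightarrow0
\]
in mean. Every subsequence has a further subsequence along which this convergence is almost sure. Fix a realization for which it holds.

The paths $p^N$ are uniformly Lipschitz in $\ell^1$ and have bounded second moments. By compactness, we can extract a subsequence along which $p^N\to\tilde p$ in $\ell^1$, uniformly on $[0,T]$, and $\gamma^N\to\gamma$ weakly-$*$ in $L^\infty(0,T)$. Then also $m^-(p^N)\to m^-(\tilde p)$ uniformly. As $\mathcal L_\gamma$ is affine in $\gamma$, for almost every $t$ we have
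\[
\frac{\dd}{\dd t}\tilde p=\mathcal L_\gamma[\tilde p],\qquad m^-(\tilde p)\le\kappa,\qquad(1-\gamma)\big(\kappa-m^-(\tilde p)\big)=0 .
\]

\smallskip
\emph{Step 2: identification.} With $r$ and $d$ computed from $\tilde p$ as in \eqref{eq:twophase},
\begin{equation}\label{eq:debt}
\frac{\dd}{\dd t}m^-(\tilde p)=\gamma(1-r)(1-d)-r\,d .
\end{equation}
Where $m^-(\tilde p)<\kappa$, we have $\gamma=1$, and this derivative equals $\tilde p_0\ge0$. Hence $m^-(\tilde p)$ is nondecreasing, and it stays equal to $\kappa$ once it reaches that value at $t_*$. For $t\ge t_*$ we have $d>0$, and $r>0$ because the mean is $\mu$. So $1-r$ and $1-d$ are positive. For $t>t_*$ the derivative \eqref{eq:debt} vanishes, which gives the value of $\gamma$ in \eqref{eq:twophase}.

The first phase of \eqref{eq:twophase} is linear, and the second has a locally Lipschitz vector field on $\{r>0,\ d>0\}$. Thus \eqref{eq:twophase} has a unique solution $p$, and $\tilde p=p$. Since every limit point equals $p$, Lemma~\ref{lem:finite} gives
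\begin{equation}\label{eq:finite}
\sup_{t\le T}\E\|q(t)-p(t)\|_{\ell^1}\longrightarrow0\qquad\text{for every }T>0 .
\end{equation}

\smallskip
\emph{Step 3: large times.} Viewing $a=(a_{ij})$ as a stochastic matrix, we have
\[
R_\tau=\frac1{1+\tau}\sum_{k\ge0}\Big(\frac{\tau}{1+\tau}\Big)^ka^k .
\]
The entries of $a^k$ are at most $\eta_N$ for $k\ge1$. Hence $\omega_\tau(f_0)\le C\theta_\tau\le C(1/\tau+\eta_N)$. Theorem~\ref{thm:main} with $\tau=\sqrt t$ and Lemma~\ref{lem:couple} give, for some $\alpha>0$,
\[
\E\|q(t)-p^*\|_{\ell^1}\le C\big(t^{-\alpha}+\eta_N^{\alpha}\big).
\]
Letting $N\to\infty$ and using \eqref{eq:finite}, we get $\|p(t)-p^*\|_{\ell^1}\le Ct^{-\alpha}$. Therefore
\[
\sup_{t\ge T}\E\|q(t)-p(t)\|_{\ell^1}\le C\big(T^{-\alpha}+\eta_N^\alpha\big).
\]
We combine this with \eqref{eq:finite}, and let first $N\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{remark}
Step 3 is not specific to this model. In the setting of Corollary~\ref{cor:graph}, on sparse or dense graphs and for any admissible rule, the same argument makes any limit of the form \eqref{eq:finite} uniform in time.
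\end{remark}

\section{Conclusion}

We have proved a dynamical form of the universality proposed by Dr\u{a}gulescu and Yakovenko. For every admissible rule, with or without a bank, the Boltzmann--Gibbs distribution emerges from equal endowments on every connected graph, at a rate that does not depend on the graph. From a bounded initial configuration, it emerges on exactly those time scales on which the random walk delocalizes and flattens the initial profile.

Three questions remain open. First, our exponent $\alpha$ is not explicit, and Theorem~\ref{thm:chaos} gives no rate in $N$. Second, rules whose payments grow in proportion to wealth, such as uniform reshuffling, are not admissible. Theorem~\ref{thm:HWI} does not involve the rule and still applies to them, but a substitute for \eqref{eq:V} is needed. Third, \cite{DY} also reports the Boltzmann--Gibbs distribution in simulations with directed payments, where the symmetry in \eqref{eq:rule} fails. It would be interesting to know how far the results extend to that setting.

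\end{document}
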